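\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Li}{\mathcal L_\infty}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\nrm}[1]{\|#1\|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A Bourgain--Delbaen construction for non-separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every infinite cardinal $\kappa$ there is an $\Li$-space of density $\kappa$ containing neither $c_0$ nor $\ell_1$. This answers a question of J.~Lopez-Abad. In fact, every reflexive Banach space embeds isometrically into a space of this kind. Both results follow from an Asplund version of the Bourgain--Pisier theorem: a weakly compactly generated Asplund space $E$ of density $\kappa$ is isometric to a subspace of an isomorphic predual $Y$ of $\ell_1(\kappa)$ such that $Y/E$ has the Radon--Nikod\'ym property.
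\end{abstract}

\maketitle

\section{Introduction}

How large can an $\Li$-space be, and what can it contain, if it contains neither $c_0$ nor $\ell_1$? Here $Y$ is an $\Li$-space if, for some $\lambda$, each finite-dimensional subspace of $Y$ lies in one that is $\lambda$-isomorphic to some $\ell_\infty^d$. As in \cite{LA}, we call an infinite-dimensional $\Li$-space without copies of $c_0$ or $\ell_1$ a \emph{Bourgain--Delbaen space} (the term has a wider meaning in \cite{AGM}). The first examples are due to J.~Bourgain and F.~Delbaen \cite{BD}, and their method led to the solution of the scalar-plus-compact problem \cite{AH}. Two embedding theorems show how rich the separable theory is. Bourgain and G.~Pisier \cite{BP} placed every separable space inside an $\Li$-space with a quotient having the Schur property and the Radon--Nikod\'ym property (RNP). D.~Freeman, E.~Odell and Th.~Schlumprecht \cite{FOS} placed every space with separable dual inside an isomorphic predual of $\ell_1$, which can be taken without $c_0$ when the given space has no copy of $c_0$.

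J.~Lopez-Abad \cite{LA} extended the Bourgain--Pisier theorem to all densities; see \cite{Pa} for recent work on his spaces. This gives arbitrarily large $\Li$-spaces without $c_0$, but the Schur property brings in $\ell_1$. He asked whether a non-separable Bourgain--Delbaen space exists at all, and whether the theorem of \cite{FOS} has a non-separable form. To our knowledge, no example of uncountable density has appeared.

We answer the first question in ZFC and in every density, and we do so through an embedding theorem. Theorem \ref{main} says that every weakly compactly generated (WCG) Asplund space $E$ of density $\kappa$ embeds isometrically into a space $Y$ with $Y^*\cong\ell_1(\kappa)$ such that $Y/E$ has the RNP. Consequently every reflexive space lies in a Bourgain--Delbaen space of the same density which has the RNP and is saturated with reflexive subspaces. Moreover, a WCG space embeds into a Bourgain--Delbaen space exactly when it is Asplund and does not contain $c_0$.

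The obstacle is the following. One can run the Bourgain--Delbaen scheme with infinite scattered compacta in place of its finite levels, and the outcome is an Asplund $\Li$-space of any prescribed density. (Infinite-dimensional levels appear in the separable sums of D.~Zisimopoulou \cite{Zi}.) But the scheme gives lower estimates only to sequences that move up through the levels, so each level leaves a copy of $c_0$.

Our main new tool is a system of linear relations that removes these copies. The levels are closed subsets of powers of $[0,\kappa]$, and we attach a coordinate to each finite chain $t_1\le\dots\le t_{2i}\le t$ in an earlier level. The relations make oscillations near the top point $t$ add up along the chain, and this yields the RNP. For a step function, on the other hand, all the increments but one either vanish or can be absorbed by free coordinates. Hence the relations have solutions whose size depends neither on the length of the chains nor on $\kappa$, and this preserves the $\Li$-structure. The twisted sums with $C(\omega^\omega)$ in \cite{CCKY} are separable relatives of this device.

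To handle a general space $E$ the coordinates have to be vector valued, and we need a supply of Asplund $\Li$-spaces to serve as coefficients. These are spaces of H\"older functions, in the spirit of N.~Kalton \cite{Ka}, on a tree-like cover of a dual ball. The link between tree-like snowflaked metrics and $\ell_1$ is known; see \cite{Ga}. This auxiliary step gives no control on copies of $c_0$. It is also unnecessary if one only wants an example in each density (Remark \ref{elementary}).

We make no claim about Asplund spaces that are not WCG. We also do not know whether a non-separable Bourgain--Delbaen space can itself be WCG.

Section 2 collects the preliminary material, including a criterion for a vector measure to have a density and the construction of the coefficient spaces. Section 3 contains the main theorem and its proof.

\section{Background and basic facts}

All spaces are real. Throughout, $\kappa$ is an infinite cardinal, $L=[0,\kappa]$ carries the order topology, and $\cW$ is the class of WCG Asplund spaces of density at most $\kappa$. Our general references are \cite{DGZ} and \cite{DU}. We use the following known facts.

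\begin{itemize}
\item[(F1)] An Asplund subspace of a WCG space is WCG \cite{Fa}. The class $\cW$ is stable under closed subspaces, quotients, finite sums and $c_0$-sums of at most $\kappa$ spaces. The dual ball of a WCG space is an Eberlein compactum, and $C(K)$ is WCG for every Eberlein compactum $K$. A space is Asplund if and only if its dual has the RNP, and then the space and its dual have the same density.
\item[(F2)] If $Z\in\cW$ has uncountable density $\tau$, there are contractive projections $(P_\alpha)_{\alpha\le\tau}$ on $Z$ with the following properties (\cite{Fa}, \cite[Chapter VI]{DGZ}): $P_0=0$, $P_\tau=\mathrm{Id}$, $P_\alpha P_\beta=P_{\min(\alpha,\beta)}$, the density of $P_\alpha Z$ is less than $\tau$ for $\alpha<\tau$, and the maps $\alpha\mapsto P_\alpha z$ and $\alpha\mapsto P_\alpha^*f$ are norm continuous for all $z\in Z$ and $f\in Z^*$. We write $T_\alpha=P_{\alpha+1}-P_\alpha$.
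\item[(F3)] Radon measures on a scattered compactum $K$ are purely atomic. Hence $C(K;H)^*=\ell_1(K;H^*)$ for every Banach space $H$.
\item[(F4)] A complemented subspace of $\ell_1(I)$ is isomorphic to some $\ell_1(J)$ \cite{Ko}. A space whose dual is isomorphic to $\ell_1(J)$ is an $\Li$-space \cite{LR}.
\item[(F5)] Let $\rho$ be a lower semicontinuous metric on a compact Hausdorff space. A continuous $\rho$-Lipschitz function on a closed subset has a continuous extension to the whole space with the same supremum norm and the same $\rho$-Lipschitz constant \cite{Ma}.
\end{itemize}

\subsection{Cells}

\begin{definition}
A \emph{cell} is a set of the form
\[
K=\{\gamma\in L^d:\gamma[i]\le\gamma[j]\text{ for all }(i,j)\in D\},
\]
where $d\ge0$ and $D\subseteq\{1,\dots,d\}^2$. It carries the product topology and the coordinatewise order.
\end{definition}

A cell is a scattered compactum of cardinality at most $\kappa$. The product of two cells is a cell, and so is the space of chains
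\[
K^{[i]}=\{(t_1,\dots,t_{2i};t)\in K^{2i+1}: t_1\le\dots\le t_{2i}\le t\}.
\]

A \emph{grid} is a finite set $G\subseteq L$ containing $\kappa$. The rounding map $r_G(\alpha)=\min(G\cap[\alpha,\kappa])$, applied to each coordinate, is a continuous order-preserving retraction of $K$ onto the finite set $K\cap G^d$. We call $x$ a \emph{$G$-step function} if $x=x\circ r_G$. It is then a $G'$-step function for every grid $G'\supseteq G$. By the Stone--Weierstrass theorem, step functions are dense in $C(K;H)$.

For $t\in K$ and a non-empty set $J$ of indices, the corresponding \emph{face} at $t$ is the set $\Phi$ of all $\gamma\le t$ in $K$ such that $\gamma[j]<t[j]$ exactly for $j\in J$. The point $t$ and its finitely many faces together form a neighbourhood of $t$. Each face $\Phi$ is closed under coordinatewise maxima. If $\beta\in\Phi$, then all points of $\Phi$ sufficiently close to $t$ lie above $\beta$.

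\subsection{Vector measures}

By a \emph{measure} in a Banach space $H$ we mean an additive map $\mu$ from the Borel subsets of $[0,1]$ to $H$ such that $\nrm{\mu(\Omega)}\le C|\Omega|$ for some $C$. It is \emph{representable} if it has a Bochner density. The space $H$ has the RNP if and only if every measure in $H$ is representable \cite{DU}.

The \emph{variation} of $\mu$ for a continuous seminorm $\sigma$ is the supremum of $\sum_k\sigma(\mu(\Omega_k))$ over finite Borel partitions of $[0,1]$. These sums do not decrease under refinement. The variation for the norm is denoted by $|\mu|$. A limit in variation of representable measures is representable, and representability does not depend on the ambient space.

\begin{definition}
Let $\mu$ be a measure in $C(K;H)$, with $K$ compact. For $t\in K$ and $U\subseteq K$, let $\osc(\mu,t,U)$ be the variation of $\mu$ for the seminorm $x\mapsto\sup_{\gamma\in U}\nrm{x(\gamma)-x(t)}$. We call $\mu$ \emph{tame} if, for each $t\in K$, the infimum of $\osc(\mu,t,U)$ over the neighbourhoods $U$ of $t$ is $0$.
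\end{definition}

\begin{lemma}\label{test}
For every cell $K$ and every $H\in\cW$ there are a cell $\widetilde K$, a space $\widetilde H\in\cW$ and a linear contraction $x\mapsto\widetilde x$ from $C(K;H)$ to $C(\widetilde K;\widetilde H)$ such that a measure $\mu$ in $C(K;H)$ is representable whenever its image $\widetilde\mu$ is tame.
\end{lemma}

\begin{proof}
We treat $K$ and $H$ separately.

\begin{claim}\label{scattered}
Let $\mu$ be a tame measure in $C(K;H)$ such that each of the measures $\mu_\gamma=\mu(\cdot)(\gamma)$ in $H$ is representable. Then $\mu$ is representable.
\end{claim}

\begin{proof}[Proof of Claim]
Call a clopen set $U$ good if $1_U\mu$ is representable. Clopen subsets and finite unions of good sets are good. The set $K'$ of points without a good neighbourhood is closed, and by compactness it suffices to show that it is empty.

If it is not, there are $t$ and a clopen set $U$ with $U\cap K'=\{t\}$, because $K$ is scattered. For each clopen $U'$ with $t\in U'\subseteq U$, the compact set $U\setminus U'$ is good. So $1_{U\setminus U'}\mu+1_{U'}\mu_t$ is representable. Its distance in variation from $1_U\mu$ is $\osc(\mu,t,U')$, which can be made arbitrarily small. Thus $U$ is good, a contradiction.
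\end{proof}

\begin{claim}
There are $H'\in\cW$ and a linear contraction $S:H\to C(L;H')$ such that a measure $\mu$ in $H$ is representable whenever $S\mu$ is tame.
\end{claim}

\begin{proof}[Proof of Claim]
We use induction on the density of $H$. If $H$ is separable, take finite-dimensional subspaces $V_0\subseteq V_1\subseteq\cdots$ with dense union, and put $H'=(\sum_n H/V_n)_{c_0}$. For $k<\omega$, let $Sz(k)$ have $n$-th coordinate $z+V_n$ if $n\ge k$, and $0$ if $n<k$. Put $Sz(t)=0$ for $t\ge\omega$.

Suppose that $S\mu$ is tame, and let $\varepsilon>0$. For some $V=V_k$, the variation of $\mu$ for $\dist(\cdot,V)$ is at most $\varepsilon$. Let $(h_n)$ be the dyadic martingale of $\mu$, and choose simple $V$-valued functions $g_n$ with $\nrm{h_n-g_n}=\dist(h_n,V)$ pointwise. They are uniformly bounded, and $\int\nrm{h_n-g_n}\le\varepsilon$. Let $g$ be a weak$^*$ cluster point of $(g_n)$ in $L_\infty(V)$. Testing on dyadic partitions shows that the measure with density $g$ is within $\varepsilon$ of $\mu$ in variation. So $\mu$ is representable.

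If $H$ has uncountable density $\tau$, use (F2), with $P_t=\mathrm{Id}$ for $t\ge\tau$. Let $S_\alpha$ and $H'_\alpha$ be given by the inductive hypothesis for $T_\alpha H$, and put
\[
Sz(t)=\Big(P_tz,\ \big(\tfrac12(S_\alpha T_\alpha z)(t)\big)_{\alpha<\tau}\Big)\in H\oplus_\infty\Big(\sum_{\alpha<\tau}H'_\alpha\Big)_{c_0}.
\]
This is well defined and continuous in $t$, since $(\nrm{T_\alpha z})_\alpha\in c_0(\tau)$. If $S\mu$ is tame, then every $T_\alpha\mu$ is representable. Also, for each limit ordinal $t$, we have $|P_t\mu-P_\alpha\mu|\to0$ as $\alpha\uparrow t$. By transfinite induction every $P_t\mu$ is representable, and in particular so is $\mu$.
\end{proof}

Now let $\widetilde K=K\times L$, $\widetilde H=H\oplus_\infty H'$ and $\widetilde x(\gamma,t)=(x(\gamma),S(x(\gamma))(t))$. If $\widetilde\mu$ is tame, then $\mu$ and all the measures $S\mu_\gamma$ are tame. The two claims finish the proof.
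\end{proof}

\subsection{Coefficient spaces}

\begin{proposition}\label{envelope}
There is an absolute constant $C$ such that every $Z\in\cW$ is isometric to a subspace of a space $\cE(Z)\in\cW$ for which the identity of $\cE(Z)^*$ factors through some $\ell_1(I)$ by operators of norm at most $C$.
\end{proposition}

\begin{proof}
There is a family $(\pi_\beta)_{\beta\in\Lambda}$, with $|\Lambda|\le\kappa$, of bounded projections on $Z$ with separable ranges $Z_\beta$, such that $\pi_\beta\pi_{\beta'}=0$ for $\beta\ne\beta'$ and
\begin{equation}\label{strong}
f\in\overline{\spn}\{\pi_\beta^*f:\beta\in\Lambda\}\qquad(f\in Z^*).
\end{equation}
This follows by induction on the density: (F2) gives $f\in\overline{\spn}\{T_\alpha^*f\}_\alpha$, and one composes $T_\alpha$ with the projections already found on $T_\alpha Z$. By \eqref{strong}, the family $(\nrm{f|_{Z_\beta}})_\beta$ belongs to $c_0(\Lambda)$ for every $f\in Z^*$.

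Choose sequences $(u_{\beta,i})_{i\ge1}$ dense in $B_{Z_\beta}$ and $(g_{\beta,i})_{i\ge1}$ dense in $\pi_\beta^*Z^*$. For $m\ge1$ and finite $F\subseteq\Lambda$, put
\[
V_m(F)=\spn\{g_{\beta,i}:\beta\in F,\ i\le m\}.
\]
Fix a finite set $A_m(F)\subseteq B_Z$ such that $\nrm g\le2\max_{z\in A_m(F)}|g(z)|$ for all $g\in V_m(F)$. An \emph{$m$-label} is a pair $(F,v)$, where $v$ maps $A_m(F)$ into $2^{-m}\mathbb Z\cap[-1,1]$. Each $F$ has finitely many $m$-labels.

Let $R$ be the set of all $p=(f,(F_m,l_m)_{m\ge1})$, where $f\in B_{Z^*}$, $F_m\subseteq\Lambda$ and $l_m$ is a set of $m$-labels, subject to two conditions:
\begin{itemize}
\item $\max_{i\le m}|f(u_{\beta,i})|$ is at least $2^{-m}$ for $\beta\in F_m$, and at most $2^{-m}$ for $\beta\notin F_m$;
\item $l_m$ consists of exactly one label $(F,v)$ for each finite $F\subseteq F_m$, and this label satisfies $|f(z)-v(z)|\le2^{-m}$ for $z\in A_m(F)$.
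\end{itemize}
We use the weak$^*$ topology for $f$ and pointwise convergence of indicator functions for the sets. Both conditions are closed, so $R$ is compact. Every $f\in B_{Z^*}$ occurs in some point of $R$.

The sets $F_m$ and $l_m$ are finite. Write $p|m=(F_k,l_k)_{k\le m}$, with $p|0$ empty. Then $R_m=\{p|m:p\in R\}$ is a compact family of finite sets, hence a scattered Eberlein compactum. It follows that $R$ is an Eberlein compactum, and its weight is at most $\kappa$. Define
\[
w_0(p)=\nrm f+1,\qquad w_m(p)=\dist(f,V_m(F_m))+2^{-m}\quad(m\ge1).
\]
Below, $f$ and $f'$ denote the first coordinates of $p$ and $p'$.

\begin{claim}
The functions $w_m$ are lower semicontinuous and decrease pointwise to $0$. If $p|m=p'|m$, then
\begin{equation}\label{wm}
|w_m(p)-w_m(p')|\le\nrm{f-f'}\le3\big(w_m(p)+w_m(p')\big).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim]
The sets $F_m$ increase, and their union contains every $\beta$ with $\pi_\beta^*f\neq0$. So $w_m\downarrow0$ by \eqref{strong}.

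Let $p_j\to p$ be a convergent net. Suppose that $g_j\in V_m(F_m(p_j))$ lies within $\varepsilon$ of the first coordinate of $p_j$, and let $g$ be a weak$^*$ cluster point of $(g_j)$. Then $\nrm{f-g}\le\varepsilon$. Moreover $\pi_\beta^*g\in V_m(\{\beta\})$ for every $\beta$, and $\pi_\beta^*g=0$ for $\beta\notin F_m(p)$. By \eqref{strong}, $g\in V_m(F_m(p))$. This proves lower semicontinuity.

In \eqref{wm}, only the second inequality for $m\ge1$ needs an argument. Let $g,g'\in V_m(F_m)$ be nearest points to $f,f'$. Since $p$ and $p'$ give the same label to $F_m$, we have $|(g-g')(z)|\le w_m(p)+w_m(p')$ for $z\in A_m(F_m)$. Hence $\nrm{g-g'}\le2(w_m(p)+w_m(p'))$, and the inequality follows.
\end{proof}

In particular, distinct points of $R$ differ at some finite level. Put
\[
d_m(p,p')=\begin{cases}
\nrm{f-f'}&\text{if }p|(m+1)=p'|(m+1),\\
\max\{\nrm{f-f'},\,w_m(p)+w_m(p')\}&\text{otherwise.}
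\end{cases}
\]
Each $d_m$ is lower semicontinuous, and it satisfies the triangle inequality by the first part of \eqref{wm}. So $d=\sup_{m\ge0}d_m$ is a lower semicontinuous metric on $R$. If $p|m=p'|m$, then
\begin{equation}\label{dm}
d(p,p')\le3\big(w_m(p)+w_m(p')\big).
\end{equation}
In particular $d\le12$. If $m$ is the last level at which $p$ and $p'$ agree, then also $d(p,p')\ge w_m(p)+w_m(p')$.

\begin{claim}\label{partition}
For each $r>0$ there are a cover $\cU$ of $R$ by sets of $d$-diameter at most $48r$ and a partition of unity $(\psi_U)_{U\in\cU}$, with $\psi_U=0$ off $U$, such that the map $p\mapsto(\psi_U(p))_U\in\ell_1(\cU)$ is $12/r$-Lipschitz for $d$.
\end{claim}

\begin{proof}[Proof of Claim]
Join distinct points $p,p'$ by an edge if, for some $m$, we have $p|m=p'|m$ and $w_m(p),w_m(p')\le r$. Adjacent points are within $6r$ of each other, and distinct points within $r$ of each other are adjacent. Since the $w_m$ decrease,
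\begin{equation}\label{exit}
\text{if $p,p'$ are adjacent and $p|(m+1)\ne p'|(m+1)$, then $w_m(p)\le r$.}
\end{equation}
In each component of this graph choose a root $o$ for which $\min\{m:w_m(o)\le r\}$ is as small as possible. Let $h(p)$ be the graph distance from $p$ to the root of its component. Let $\cU$ be the indexed family of all connected components of the subgraphs $\{j\le h\le j+2\}$, $j\in\mathbb Z$. Each point lies in three members of $\cU$, and each closed $r$-ball is contained in one member.

Suppose that $U\in\cU$ has more than one point, and let $m$ be the last level at which all its points agree. Let $Q$ be the set of points that agree with them at level $m$ and satisfy $w_m\le r$. Any two distinct points of $Q$ are adjacent. As $U$ is connected, \eqref{exit} gives a point $p_0\in U\cap Q$.

Let $p\in U$. A shortest path from $p$ to its root $o$ meets $Q$. Indeed, if $o|(m+1)\ne p|(m+1)$, this follows from \eqref{exit} at the first step where the path changes its value at level $m+1$. Otherwise $o\in Q$, because $w_m(p_0)\le r$ and $o$ was chosen minimal. A point $p_1\in Q$ on this path satisfies $h(p_1)\ge h(p_0)-1\ge h(p)-3$. So $p$ is at most four edges from $p_0$, and $U$ has diameter at most $48r$.

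The functions $\min\{r,d(\cdot,R\setminus U)\}$ have sum at least $r$, and together they form a $6$-Lipschitz map into $\ell_1(\cU)$. Dividing by their sum gives the partition of unity.
\end{proof}

Let $\rho=\sqrt{2d}$. Let $\mathcal H$ be the space of all $\rho$-Lipschitz functions on $R$, normed by the maximum of the supremum norm and the Lipschitz constant. Let $\cF$ be the closed span of the evaluations $\delta_p$ in $\mathcal H^*$.

\begin{claim}
The identity of $\cF$ factors through some $\ell_1(I)$, with absolute bounds.
\end{claim}

\begin{proof}[Proof of Claim]
Apply Claim \ref{partition} with $r=4^{-k}$, $k\ge0$. This gives covers $\cU_k$, which we regard as disjoint index sets. Choose $p_U\in U$ for each member $U$. Let $I$ consist of $\cU_0$ and of all triples $(k,U,U')$ with $U\in\cU_k$, $U'\in\cU_{k+1}$ and $U\cap U'\ne\emptyset$. Define $\Theta:R\to\ell_1(I)$ by
\[
\Theta(p)(U)=\psi_U(p),\qquad \Theta(p)(k,U,U')=2^{-k}\psi_U(p)\psi_{U'}(p).
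\]
Then $\nrm{\Theta(p)}=3$, and
\[
\nrm{\Theta(p)-\Theta(p')}\le2\sum_{k\ge0}2^{-k}\min\{2,\,60\cdot4^kd(p,p')\}\le C\rho(p,p').
\]
By composing with functionals we see that $\delta_p\mapsto\Theta(p)$ extends to an operator $\cF\to\ell_1(I)$ with an absolute bound.

Define $\Sigma:\ell_1(I)\to\cF$ by $\Sigma e_U=\delta_{p_U}$ and $\Sigma e_{(k,U,U')}=2^k(\delta_{p_{U'}}-\delta_{p_U})$. The bound on the diameters gives $\nrm\Sigma\le15$. The series for $\Sigma\Theta(p)$ telescopes, so
\[
\Sigma\Theta(p)=\lim_k\sum_{U\in\cU_k}\psi_U(p)\delta_{p_U}=\delta_p.\qedhere
\]
\end{proof}

Let $H$ be the closure in $\mathcal H$ of the functions that are continuous on $R$ and Lipschitz for $d$. Sending $z\in Z$ to the function $p\mapsto f(z)$ embeds $Z$ isometrically into $H$, because $\nrm{f-f'}\le\min\{2,d(p,p')\}\le\rho(p,p')$. Consider the Eberlein compactum
\[
\Xi=\{(p,p',s)\in R\times R\times[0,12]:d(p,p')\le s\}.
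\]
Put $\widehat y(p,p',s)=(y(p)-y(p'))/\sqrt{2s}$ for $s>0$, and $\widehat y=0$ for $s=0$. If $y$ is continuous and $d$-Lipschitz, then $\widehat y$ is continuous. So $y\mapsto(y,\widehat y)$ embeds $H$ isometrically into $C(R)\oplus_\infty C(\Xi)$.

\begin{claim}
Restriction to $H$ is an isometry from $\cF$ onto $H^*$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $y\in B_{\mathcal H}$, and let $A\subseteq R$ be finite. For large $N$, the lower semicontinuous metric $\min\{\rho,Nd\}$ coincides with $\rho$ on $A$. Applying (F5) to this metric, we extend $y|_A$ to an element of $B_H$. Hence the restriction map is isometric.

Every Radon measure on $R$ is carried by a $d$-separable Borel set. Indeed, by (F3) its image in each $R_m$ is carried by a countable set. The points $p$ for which every $p|m$ lies in the corresponding countable set form a $d$-separable set, by \eqref{dm} and $w_m\downarrow0$.

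A functional on $H$ is given by a pair of Radon measures, on $R$ and on $\Xi$. The bounded $\cF$-valued maps $p\mapsto\delta_p$ and $(p,p',s)\mapsto(\delta_p-\delta_{p'})/\sqrt{2s}$ (taken to be $0$ for $s=0$) are therefore essentially separably valued. They are measurable against the norming space $H$, so they are Bochner integrable by Pettis' theorem. The sum of their integrals is an element of $\cF$ that represents the functional.
\end{proof}

Thus $H^*$ embeds into $\ell_1(I)$, and $H$ is Asplund. It is also a subspace of a WCG space of density at most $\kappa$. By (F1), we may take $\cE(Z)=H$.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $E$ be an infinite-dimensional WCG Asplund space of density $\kappa$. Then $E$ is isometric to a subspace of an $\Li$-space $Y$ of density $\kappa$ such that $Y^*$ is isomorphic to $\ell_1(\kappa)$ and $Y/E$ has the Radon--Nikod\'ym property.
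\end{theorem}

\begin{corollary}
Every infinite-dimensional reflexive space embeds isometrically into a Bourgain--Delbaen space $Y$ of the same density. The space $Y$ has the RNP, and each of its infinite-dimensional closed subspaces contains an infinite-dimensional reflexive subspace. In particular, Bourgain--Delbaen spaces exist in every infinite density.
\end{corollary}

\begin{proof}
Reflexive spaces are WCG and Asplund, and they have the RNP, which is a three-space property \cite{CG}. So the space $Y$ of Theorem \ref{main} has the RNP and is Asplund. It therefore contains neither $c_0$ nor $\ell_1$. An infinite-dimensional space with separable dual and the RNP has an infinite-dimensional reflexive subspace \cite{EW}, which gives the second assertion. For the last one, take $E=\ell_2(\kappa)$.
\end{proof}

\begin{corollary}
A WCG space embeds into a Bourgain--Delbaen space if and only if it is Asplund and contains no copy of $c_0$.
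\end{corollary}

\begin{proof}
Not containing $c_0$ is a three-space property \cite{CG}, so sufficiency follows from Theorem \ref{main}. Conversely, a separable $\Li$-space without $\ell_1$ has separable dual \cite{Ha,LS}. Every separable subspace of an $\Li$-space lies in a separable $\Li$-subspace. Hence Bourgain--Delbaen spaces are Asplund.
\end{proof}

We deduce the theorem from a statement about quotients.

\begin{lemma}\label{cover}
For every $Z\in\cW$ there are a Banach space $X$ of density at most $\kappa$ with the RNP and a bounded surjection $q:X\to Z$ such that $(\ker q)^*$ is isomorphic to a complemented subspace of some $\ell_1(I)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H=\cE(E)$, apply Lemma \ref{cover} to $Z=H/E$, and put
\[
Y=\{(h,x)\in H\oplus_\infty X: h+E=qx\}.
\]
The map $e\mapsto(e,0)$ embeds $E$ isometrically into $Y$, so $Y$ has density $\kappa$. The second coordinate induces an isomorphism of $Y/E$ onto $X$, so $Y/E$ has the RNP.

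The first coordinate maps $Y$ onto $H$, with kernel isomorphic to $\ker q$. The dual exact sequence
\[
0\to H^*\to Y^*\to(\ker q)^*\to0
\]
splits, because $(\ker q)^*$ has the lifting property. By Proposition \ref{envelope} and (F4), $Y^*$ is isomorphic to some $\ell_1(J)$ and $Y$ is an $\Li$-space. Finally, $|J|=\kappa$ by (F1).
\end{proof}

We now construct $X$. Fix $Z\in\cW$ and the parameters
\[
a=\tfrac34,\qquad b=\tfrac13,\qquad \theta_n=2^{-n-2},\qquad N_n=4^n\qquad(n\ge1).
\]
We regard $H\oplus_1H'$ as a subspace of $\cE(H\oplus_1H')$, and write $h\oplus h'$ for its elements. Thus $\nrm{h\oplus h'}=\nrm h+\nrm{h'}$.

\begin{definition}
We define disjoint \emph{levels} $\Delta_n$, and put $\Gamma_n=\Delta_0\cup\dots\cup\Delta_n$ and $\Gamma=\bigcup_n\Gamma_n$. Each level is a finite disjoint union of cells. Each cell $K$ carries a space $H_K\in\cW$, also written $H_\gamma$ for $\gamma\in K$. For such a cell, $\widetilde K$, $\widetilde H_K$ and $x\mapsto\widetilde x$ are given by Lemma \ref{test}.

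The level $\Delta_0$ is a single point $0$, with $H_0=Z$. For $n\ge1$, the level $\Delta_n$ has cells of two kinds.
\begin{itemize}
\item \emph{Product cells.} For each $m<n$ and all cells $K$ of $\Gamma_m$ and $K'$ of $\Gamma_{n-1}$, it contains a copy of $K\times K'$, carrying $\cE(H_K\oplus_1H_{K'})$. The points of this copy are written $(m,\xi,\eta)$.
\item \emph{Chain cells.} For each cell $K$ of $\Gamma_{n-1}$ and each $1\le i\le N_n$, it contains a copy of $\widetilde K^{[i]}$, carrying $H_{K,i}$. Here $H_{K,0}=\{0\}$ and $H_{K,i}=\cE(H_{K,i-1}\oplus_1\widetilde H_K)$.
\end{itemize}
A point $(t_1,\dots,t_{2i};t)$ of a chain cell is \emph{bound} if $t_{2i}=t$. All other points of $\Gamma$ are \emph{free}.
\end{definition}

Let $\cC_n$ be the $\ell_\infty$-sum of the spaces $C(K;H_K)$ over the cells of $\Gamma_n$. We view it as a space of functions on $\Gamma_n$. We define extension operators $j_{m,n}:\cC_m\to\cC_n$ recursively, following Bourgain and Delbaen. Put $j_{n,n}=\mathrm{Id}$. For $x\in\cC_{n-1}$, let $j_{n-1,n}x$ equal $x$ on $\Gamma_{n-1}$, vanish on the chain cells of $\Delta_n$, and take the value
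\begin{equation}\label{BD}
a\,x(\xi)\oplus b\,\big(x-j_{m,n-1}(x|_{\Gamma_m})\big)(\eta)
\end{equation}
at $(m,\xi,\eta)\in\Delta_n$. Put $j_{l,n}=j_{n-1,n}j_{l,n-1}$ for $l<n$.

We have $\nrm{j_{l,n}}\le3$, by induction on $n$. Indeed, let $x=j_{l,n-1}g$ with $\nrm g\le1$. If $m\ge l$, the second term of \eqref{BD} vanishes and the first has norm at most $3a$. If $m<l$, then \eqref{BD} has norm at most $a+6b\le3$.

Hence each $g\in\cC_m$ extends to a bounded function $j_mg$ on $\Gamma$. Let $W$ be the closure of the increasing union $\bigcup_mj_m\cC_m$ in the supremum norm. Its density is at most $\kappa$. From now on, for $x\in W$,
\[
P_mx=j_m(x|_{\Gamma_m}),\qquad \nrm x_m=\sup_{\gamma\in\Gamma_m}\nrm{x(\gamma)}.
\]
Then $\nrm{P_m}\le3$, $P_mP_n=P_{\min(m,n)}$ and $P_mx\to x$.

\begin{lemma}\label{ambient}
\begin{enumerate}
\item[(a)] $\nrm x\ge a\nrm x_m+b\nrm{x-P_mx}$ for all $x\in W$ and all $m$.
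\item[(b)] $\nrm{f-f\circ P_m}\to0$ for every $f\in W^*$.
\end{enumerate}
\end{lemma}

The space $X$ is cut out of $W$ by relations on the chain cells.

\begin{definition}
Let $K$ be a cell of $\Gamma$, let $g\in C(\widetilde K;\widetilde H_K)$ and let $\theta>0$. A finite sequence of functions $y_i\in C(\widetilde K^{[i]};H_{K,i})$, $1\le i\le N$, is a \emph{$\theta$-lift} of $g$ if, with $y_0=0$,
\begin{equation}\label{relation}
y_i(t_1,\dots,t_{2i-1},t;t)=y_{i-1}(t_1,\dots,t_{2i-2};t)\oplus\theta\big(g(t_{2i-1})-g(t)\big)
\end{equation}
whenever $1\le i\le N$ and $t_1\le\dots\le t_{2i-1}\le t$ in $\widetilde K$.

Let $X$ be the closed subspace of all $x\in W$ with the following property: for every $n\ge1$ and every cell $K$ of $\Gamma_{n-1}$, the restrictions of $x$ to the $N_n$ chain cells of $\Delta_n$ attached to $K$ form a $\theta_n$-lift of $\widetilde{x|_K}$.
\end{definition}

Lifts exist with a bound that does not depend on $N$.

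\begin{lemma}\label{lift}
Let $K$, $g$, $\theta$ and $N$ be as above, and let $\sigma\ge0$. Let $A$ be a finite set of free points in the cells $\widetilde K^{[i]}$, $i\le N$, and for $\gamma\in A$ let $h_\gamma\in H_\gamma$ have norm at most $\sigma$. Then $g$ has a $\theta$-lift that takes the value $h_\gamma$ at each $\gamma\in A$ and satisfies
\[
\max_{i\le N}\nrm{y_i}\le\sigma+4\theta\nrm g.
\]
\end{lemma}

We prove these two lemmas after using them.

\begin{proof}[Proof of Lemma \ref{cover}]
Let $F$ be the set of free points of $\Gamma$.

\begin{claim}\label{interpolation}
If $A\subseteq F$ is finite and $h_\gamma\in B_{H_\gamma}$ for $\gamma\in A$, then there is $x\in X$ with $\nrm x\le6e^3$ and $x(\gamma)=h_\gamma$ for all $\gamma\in A$.
\end{claim}

\begin{proof}[Proof of Claim]
Choose $m$ with $A\subseteq\Gamma_m$. We define $x$ level by level. For $n\le m$, on $\Delta_0$ and on the product cells we take continuous functions of norm at most $1$ with the prescribed values. On the chain cells we use Lemma \ref{lift} with $\sigma=1$. Since $\theta_n\le1/8$, induction gives $\nrm{x|_{\Gamma_m}}\le2$.

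For $n>m$, let $x$ agree with $j_{n-1,n}(x|_{\Gamma_{n-1}})$ on the product cells of $\Delta_n$. On the chain cells we use Lemma \ref{lift} with $\sigma=0$. The vectors $x^{(n)}=j_n(x|_{\Gamma_n})\in W$ then satisfy
\[
\nrm{x^{(m)}}\le6,\qquad \nrm{x^{(n)}-x^{(n-1)}}\le12\,\theta_n\nrm{x^{(n-1)}}\quad(n>m).
\]
As $\sum_n12\,\theta_n=3$, they converge in norm to $x$, and $\nrm x\le6e^3$. The relations hold by construction.
\end{proof}

\begin{claim}\label{dual}
The operator
\[
\Psi:\Big(\sum_{\gamma\in F}H_\gamma^*\Big)_{\ell_1}\to X^*,\qquad \Psi(\phi)(x)=\sum_{\gamma\in F}\phi_\gamma(x(\gamma)),
\]
is an isomorphism onto $X^*$.
\end{claim}

\begin{proof}[Proof of Claim]
It is a contraction, and it is bounded below by Claim \ref{interpolation}. So its range is closed. We show by induction on $n$ that the range contains every functional $x\mapsto f(x|_{\Gamma_n})$ with $f\in\cC_n^*$.

By (F3) it suffices to consider $x\mapsto\phi(x(\gamma))$, where $\gamma\in\Delta_n$ and $\phi\in H_\gamma^*$. If $\gamma$ is free there is nothing to prove. Suppose that $\gamma$ is a bound point of a copy of $\widetilde K^{[i]}$. By \eqref{relation}, our functional is the sum of a bounded functional of $x|_{\Gamma_{n-1}}$ and, if $i>1$, a functional of the same form at a point of the copy of $\widetilde K^{[i-1]}$. An induction on $i$ completes the step.

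By Lemma \ref{ambient}(b) and the Hahn--Banach theorem, the functionals just considered are dense in $X^*$.
\end{proof}

Let $qx=x(0)$. By Claim \ref{interpolation}, $q$ maps $X$ onto $Z$. The annihilator of $\ker q$ is $q^*Z^*=\Psi(H_0^*)$. Therefore
\[
(\ker q)^*\cong\Big(\sum_{\gamma\in F\setminus\{0\}}H_\gamma^*\Big)_{\ell_1}.
\]
All the spaces $H_\gamma$ in this sum come from Proposition \ref{envelope}. Hence the sum is isomorphic to a complemented subspace of some $\ell_1(I)$.

It remains to prove that $X$ has the RNP. Let $\mu$ be a measure in $X$.

\begin{claim}\label{levels}
For each $m$, the measure $P_m\mu$ in $W$ is representable.
\end{claim}

\begin{proof}[Proof of Claim]
Let $K$ be a cell of $\Gamma_m$, and let $\nu$ be the image of $\mu$ under $x\mapsto\widetilde{x|_K}$. By Lemma \ref{test}, it is enough to prove that $\nu$ is tame. Fix $t\in\widetilde K$ and a face $\Phi$ at $t$ whose closure contains $t$. Put
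\[
\varepsilon=\inf_{\beta\in\Phi}\osc\big(\nu,t,\{\gamma\in\Phi:\gamma\ge\beta\}\big).
\]
There are finitely many faces at $t$, and each set $\{\gamma\in\Phi:\gamma\ge\beta\}$ contains all points of $\Phi$ near $t$. So it suffices to show that $\varepsilon=0$.

Fix $n>m$. For $x\in X$, let $x_i$ be the restriction of $x$ to the copy of $\widetilde K^{[i]}$ in $\Delta_n$, and put $x_0=0$. Let $s_i$ be the supremum of the sums
\begin{equation}\label{sums}
\sum_k\big\|\mu(\Omega_k)_i(t^k_1,\dots,t^k_{2i};t)\big\|,
\end{equation}
taken over all finite partitions $(\Omega_k)$ of $[0,1]$ and all choices of chains $t_1^k\le\dots\le t_{2i}^k$ in $\Phi$. Then $s_0=0$ and $s_i\le|\mu|$. We assert that
\begin{equation}\label{gain}
s_i\ge s_{i-1}+\theta_n\varepsilon\qquad(1\le i\le N_n).
\end{equation}

Start with a sum of the form \eqref{sums} for $i-1$, of value $s$, and let $\delta>0$. Choose $\beta\in\Phi$ above the finitely many chain entries that occur in it. Refining the partition, with each new piece keeping its chain, does not decrease the sum. So, by the definition of $\varepsilon$, we may assume that there are $t^k_{2i-1}\in\Phi$ above $\beta$ with
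\[
\sum_k\big\|\nu(\Omega_k)(t^k_{2i-1})-\nu(\Omega_k)(t)\big\|\ge\varepsilon-\delta .
\]
Each $\mu(\Omega_k)$ belongs to $X$, and the norms of the two terms in \eqref{relation} add. Hence
\[
\sum_k\big\|\mu(\Omega_k)_i(t^k_1,\dots,t^k_{2i-1},t;t)\big\|\ge s+\theta_n(\varepsilon-\delta).
\]
The functions $\mu(\Omega_k)_i$ are continuous. We can therefore replace the entry $t$ in position $2i$ by a point $t^k_{2i}\in\Phi$ above $t^k_{2i-1}$ and close to $t$, losing at most $\delta$ in total. This proves \eqref{gain}.

It follows that $2^{n-2}\varepsilon=N_n\theta_n\varepsilon\le|\mu|$ for every $n>m$. So $\varepsilon=0$.
\end{proof}

\begin{claim}\label{tails}
$|\mu-P_m\mu|\to0$.
\end{claim}

\begin{proof}[Proof of Claim]
For a measure $\nu$ in $W$, let $|\nu|_m$ be its variation for $\nrm\cdot_m$. Then $|\nu|_m\uparrow|\nu|$. Passing to common refinements in Lemma \ref{ambient}(a), we obtain $|\nu|\ge a|\nu|_m+b|\nu-P_m\nu|$. Therefore
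\[
\limsup_m|\nu-P_m\nu|\le\frac{1-a}{b}\,|\nu|=\frac34\,|\nu|.
\]
Apply this to $\nu=\mu-P_l\mu$, for which $\nu-P_m\nu=\mu-P_m\mu$ when $m\ge l$. The finite number $c=\limsup_m|\mu-P_m\mu|$ then satisfies $c\le\frac34|\mu-P_l\mu|$ for every $l$. Hence $c\le\frac34c$, and $c=0$.
\end{proof}

By Claims \ref{levels} and \ref{tails}, $\mu$ is representable in $W$, and hence in $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
Suppose first that $g$ is a $G$-step function. Enlarge $G$ so that it contains all the ordinal coordinates of the points of $A$. We define $y_i$ at the points with all coordinates in $G$, by induction on $i$. At points of $A$ we use the prescribed values, at the other free points the value $0$, and at bound points the formula \eqref{relation}. We then extend each $y_i$ as a $G$-step function. Rounding maps each instance of \eqref{relation} to an instance on the grid, so $(y_i)$ is a $\theta$-lift of $g$.

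Each value at a bound grid point has norm at most $\sigma+2\theta\nrm g$. Indeed, if $i=1$ or $t_{2i-2}\ne t$, then the first term on the right of \eqref{relation} is zero or is the value at a free point. If $t_{2i-2}=t$, then also $t_{2i-1}=t$. In this case the second term vanishes, and the first is the value of $y_{i-1}$ at a bound point, so induction applies.

A general $g$ is the sum of a series of step functions $g_k$, $k\ge1$, with $\sum_k\nrm{g_k}\le2\nrm g$. Lift $g_1$ with the prescribed values on $A$, and lift each other $g_k$ with zero values on $A$. The sum of these lifts is the required one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ambient}]
Let $x\in W$ and $\gamma\in\Delta_n$, $n\ge1$. Then $x(\gamma)$ differs from $P_{n-1}x(\gamma)$ by at most $\nrm{P_nx-P_{n-1}x}$, which tends to $0$ as $n\to\infty$. Moreover, $P_{n-1}x(\gamma)=0$ if $\gamma$ lies in a chain cell, and
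\begin{equation}\label{value}
P_{n-1}x(\gamma)=a\,x(\xi)\oplus b\,(x-P_mx)(\eta)\qquad\text{if }\gamma=(m,\xi,\eta).
\end{equation}

(a) Given $\xi\in\Gamma_m$ and $\eta\in\Gamma$, every sufficiently high level contains a point $(m,\xi,\eta)$. So \eqref{value} gives $\nrm x\ge a\nrm{x(\xi)}+b\nrm{(x-P_mx)(\eta)}$. Take the supremum over $\xi$ and $\eta$.

(b) It suffices to show that a bounded sequence $(y_k)$ in $W$ with $P_my_k=0$ for $k\ge m$ is weakly null. Let $B$ be the weak$^*$ closure of the set of functionals $x\mapsto\phi(x(\gamma))$, where $\gamma\in\Gamma$ and $\phi\in B_{H_\gamma^*}$. Then $W$ embeds isometrically into $C(B)$. By dominated convergence, we need only show that
\[
c=\sup_{f\in B}\limsup_k|f(y_k)|
\]
is zero.

Write $f\in B$ as a limit, along an ultrafilter, of functionals of the above form. If the level of $\gamma$ is bounded along the ultrafilter, then $f(y_k)=0$ for large $k$. If the level tends to infinity and $\gamma$ lies in chain cells, then $f=0$. In the remaining case $\gamma=(m,\xi,\eta)$, and by \eqref{value}
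\[
f(x)=\lim\Big(a\,\phi_1(x(\xi))+b\,\phi_2\big((x-P_mx)(\eta)\big)\Big),
\]
where $\phi_1$ and $\phi_2$ are the restrictions of $\phi$ to the two summands. If $m\to\infty$ along the ultrafilter, then $f=af_1$ for some $f_1\in B$. If $m$ is constant along it, there is $f_2\in B$ with $f(y_k)=bf_2(y_k)$ for $k\ge m$. Thus $c\le\max\{a,b\}\,c$, and $c=0$.
\end{proof}

\begin{remark}\label{elementary}
The existence of Bourgain--Delbaen spaces in every density does not depend on Proposition \ref{envelope}. Start the construction with $\Delta_0=L$, carrying the space $\mathbb R$. The sum $\ell_\infty^d\oplus_1\ell_\infty^{d'}$ embeds isometrically into $\ell_\infty^{4dd'}$, which can replace its envelope. So every coefficient space can be taken of the form $\ell_\infty^d$, and by Claim \ref{scattered} we may take $\widetilde K=K$ and $\widetilde x=x$. The proofs of Claims \ref{interpolation}--\ref{tails} then show that $X$ itself has the RNP and that $X^*$ is isomorphic to $\ell_1(\kappa)$.
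\end{remark}

\end{document}
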